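# A short proof of the Boklan–Wooley estimate for Weyl sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boklan and Wooley showed that a permissible exponent $\Delta$ for Vinogradov's mean value $J_{s,k-1}$ gives the saving $(3-\Delta)/(6s+2)$ for the Weyl sum $\sum_{n\le P}e(\alpha n^k)$ on the minor arcs. We give a short elementary proof. It yields the larger saving $(k-1-\Delta)/(2s(k-1))$ and allows arbitrary lower-order terms. The idea is to average over progressions of length $P^{1/(k-1)}$ whose common difference is chosen in terms of $\alpha$. We use no major arc analysis, no complete exponential sums and no Bombieri–Korobov inequality.

## 1. Introduction

Write $e(z)=e^{2\pi iz}$ and $\mathbb T=\mathbb R/\mathbb Z$, and let $\|z\|$ be the distance from $z$ to the nearest integer. Throughout, $k\ge3$ and $s\ge1$ are integers, $P\ge2$ is real, and
$$K=\tfrac12k(k-1).$$
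Let $J_{s,k-1}(X)$ be the number of solutions in integers $1\le x_i\le X$ of
$$x_1^j+\dots+x_s^j=x_{s+1}^j+\dots+x_{2s}^j\qquad(1\le j\le k-1).\tag{1}$$
An exponent $\Delta=\Delta_{s,k-1}$ is *permissible* if
$$J_{s,k-1}(X)\ll X^{2s-K+\Delta}\qquad(X\ge1).\tag{2}$$
The set $\mathfrak m$ of *minor arcs* consists of the real $\alpha$ such that, whenever $a\in\mathbb Z$ and $q\in\mathbb N$ are coprime and $|q\alpha-a|\le P^{1-k}$, one has $q>P$.

Statements involving $\varepsilon$ are asserted for every $\varepsilon>0$. Implied constants may depend on $k$, $s$, $\varepsilon$ and, when (2) is assumed, on the constant in (2).

The main theorem of Boklan and Wooley [1, Theorem 1.1] is the following.

**Theorem A.** *Let $k\ge4$, and suppose that $\Delta_{s,k-1}$ is permissible for each $s\ge k$. Then*
$$\sup_{\alpha\in\mathfrak m}\Big|\sum_{1\le n\le P}e(\alpha n^k)\Big|\ll P^{1-\sigma(k)+\varepsilon},\qquad \sigma(k)=\max_{s\ge k}\frac{3-\Delta_{s,k-1}}{6s+2}.$$

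### Previous results

Vinogradov's classical method gives the saving $(1-\Delta)/(2s)$; see [8, Theorem 5.2]. Refinements are due to Bombieri [2], Wooley [9] and Parsell [7], among others. Theorem A tolerates a value of $\Delta$ nearly three times as large as the classical method does. I know of two earlier routes to it.

1. **The original proof** [1, §2] splits $\mathfrak m$ into two parts. On one part it combines the Bombieri–Korobov inequality [2, Theorem 8] with a bound for the number of representations by the form $3u^2+v^2$. On the other it uses the major arc estimates [8, Theorems 4.1, 4.2 and 7.3], the first of which rests on Weil's bound. The dividing point is then optimised.

2. **The main conjecture** in Vinogradov's mean value theorem was proved by Wooley [10] in degree three and by Bourgain, Demeter and Guth [4] in higher degrees; see also [11]. Inserted into the classical method, it gives the saving $1/(k(k-1))$ [3, Theorem 5]. This exceeds $\sigma(k)$, because every permissible exponent is at least $\max(0,K-s)$. This route needs the full strength of decoupling or efficient congruencing, in addition to the classical method.

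### What is new

We prove the following unconditional inequality.

**Theorem 1.** *Let $F(n)=\alpha n^k+\alpha_{k-1}n^{k-1}+\dots+\alpha_0$ be a real polynomial with $\alpha\in\mathfrak m$, and put $X=P^{1/(k-1)}$. Then $S=\sum_{1\le n\le P}e(F(n))$ satisfies*
$$|S|^{2s}\ll P^{2s-1+\varepsilon}\,X^{K-2s}J_{s,k-1}(X).\tag{3}$$
*In particular, if $\Delta=\Delta_{s,k-1}$ is permissible, then*
$$S\ll P^{1-\sigma+\varepsilon},\qquad \sigma=\frac1{2s}\Big(1-\frac{\Delta}{k-1}\Big).\tag{4}$$

Theorem 1 contains Theorem A, as we check in §4. Its exponent is strictly better whenever Theorem A is nontrivial, and it is uniform in the lower coefficients. With the sharp mean value theorem and $s=K$, it recovers the known saving $1/(k(k-1))$ but does not improve on it.

The proof treats all of $\mathfrak m$ at once. Its only number-theoretic inputs are two elementary facts.

- **Dirichlet's theorem.** For real $\alpha$ and $P\ge1$, there are coprime integers $a,q$ with $1\le q\le P$ and $|q\alpha-a|\le1/P$.
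- **Bertrand's postulate.** For every integer $n\ge1$, there is a prime in $(n,2n]$.

### The idea

The classical method writes $S$ in terms of the sums $\sum_{x\le X}e(F(y+x))$, and loses a factor $X^\Delta$ when (2) is applied. We therefore want $X$ to be small. However, the method needs the coefficients of $x^{k-1}$, which are $k\alpha y$ plus a constant, to be about $X^{1-k}$ apart modulo one. There are about $P$ values of $y$, so the best we can hope for is $X=P^{1/(k-1)}$.

This spacing fails when $\|q\alpha\|$ is much smaller than $1/P$ for some $q$ much smaller than $P$. We repair it by using $y+dx$ in place of $y+x$. This replaces $\alpha$ by $\alpha d^{k-1}$ in the spacing problem. We choose $d$ coprime to $q$, of the size that magnifies $\|q\alpha\|$ to about $1/P$. The minor arc condition is exactly what guarantees $dX\le P$.

This choice of $d$ (Lemma 2) is the new step; I have not found it in the literature. The other devices are standard. Averaging over shifts, including shifts by products, goes back to Vinogradov. Short inner sums are used by Wooley [9] and Heath-Brown [5], and the passage from points to boxes by partial summation is as in [5]. The dyadic bound for the maximal function is the Rademacher–Menshov argument, which Hu [6, §3] uses in the same setting. Everything needed is proved below.

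## 2. Choosing the common difference

**Lemma 2.** *Let $\alpha\in\mathfrak m$ and $X=P^{1/(k-1)}$. There is an integer $d$ with $1\le d\le P/X$ such that every arc of length $1/P$ in $\mathbb T$ contains $k\alpha d^{k-1}y$ for only $O(P^\varepsilon)$ integers $y$ with $|y|\le P$.*

*Proof.* By Dirichlet's theorem, there are coprime $a,q$ with $1\le q\le P$ and $\delta:=|q\alpha-a|\le1/P$. Since $\alpha\in\mathfrak m$, we have $\delta>P^{1-k}$. Hence $D:=(P\delta)^{-1/(k-1)}$ satisfies
$$1\le D<P^{(k-2)/(k-1)}=P/X.$$
Let $d$ be the largest integer in $[1,D]$ that is coprime to $q$.

We first check that $d$ is close to $D$. Define the integer $m\ge0$ by $2^md\le D<2^{m+1}d$. By Bertrand's postulate, $(d,D]$ contains at least $m$ primes. They all divide $q$, by the maximality of $d$. Thus $m!\le q\le P$, and
$$D/d<2^{m+1}\ll(m!)^\varepsilon\le P^\varepsilon.$$
Put $\theta=\alpha d^{k-1}$, $b=ad^{k-1}$ and $\lambda=|q\theta-b|=(d/D)^{k-1}/P$. Then
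$$(b,q)=1,\qquad P^{-1-\varepsilon}\ll\lambda\le 1/P\le 1/q.$$

Let $h$ be an integer with $1\le|h|\le P/2$. Then $h\theta$ differs from $hb/q$ by exactly $|h|\lambda/q$, which is at most $1/(2q)$.

- If $q\nmid h$, then $\|hb/q\|\ge1/q$, so $\|h\theta\|\ge1/(2q)\ge\lambda/2$.
- If $q\mid h$, then $\|h\theta\|=|h|\lambda/q\ge\lambda$.

So, as $n$ runs over the integers in an interval of length $P/2$, the points $n\theta\in\mathbb T$ are at least $\lambda/2$ apart. An arc of length $1/P$ contains at most $1+2/(P\lambda)\ll P^\varepsilon$ of them. The integers $n=ky$ with $|y|\le P$ are covered by $4k$ such intervals, and the lemma follows. ∎

## 3. Proof of Theorem 1

Take $d$ from Lemma 2. For $\boldsymbol\beta\in\mathbb T^{k-1}$ and an interval of integers $I\subseteq[1,X]$, put
$$g_I(\boldsymbol\beta)=\sum_{x\in I}e\big(\beta_1x+\dots+\beta_{k-1}x^{k-1}+\alpha d^kx^k\big),\qquad G(\boldsymbol\beta)=\max_I|g_I(\boldsymbol\beta)|.$$

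**Step 1: average over progressions.** Fix an integer $x\in[1,X]$. Since $dX\le P$, each integer $n\in[1,P]$ equals $y+dx$ for exactly one integer $y$, and this $y$ satisfies $|y|\le P$. Summing over $x$ gives
$$\lfloor X\rfloor S=\sum_{|y|\le P}\ \sum_{\substack{1\le x\le X\\ 1\le y+dx\le P}}e(F(y+dx)).$$
Expand
$$F(y+dx)=F(y)+\gamma_1(y)x+\dots+\gamma_{k-1}(y)x^{k-1}+\alpha d^kx^k,$$
and note that
$$\gamma_{k-1}(y)=k\alpha d^{k-1}y+\alpha_{k-1}d^{k-1}.\tag{5}$$
The inner sum over $x$ runs over an interval, possibly empty, so its modulus is at most $G(\boldsymbol\gamma(y))$. By Hölder's inequality,
$$X^{2s}|S|^{2s}\ll P^{2s-1}\sum_{|y|\le P}G(\boldsymbol\gamma(y))^{2s}.\tag{6}$$

**Step 2: replace the sum by an integral.** The box $\mathcal B=\prod_{j=1}^{k-1}[0,X^{-j})$ has volume $X^{-K}$. For $\mathbf t\in\mathcal B$, the function
$$x\mapsto e(-t_1x-\dots-t_{k-1}x^{k-1})$$
has modulus one, and its total variation on $[0,X]$ is at most $2\pi(k-1)$. Partial summation therefore gives $G(\boldsymbol\gamma)\le2\pi k\,G(\boldsymbol\gamma+\mathbf t)$ for every $\boldsymbol\gamma$. Taking $2s$-th powers and averaging over $\mathbf t$, we get
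$$G(\boldsymbol\gamma)^{2s}\ll X^K\int_{\boldsymbol\gamma+\mathcal B}G(\boldsymbol\beta)^{2s}\,\mathrm d\boldsymbol\beta.$$
The last side of $\mathcal B$ has length $X^{1-k}=1/P$. By (5) and Lemma 2, each point of $\mathbb T^{k-1}$ thus lies in $\boldsymbol\gamma(y)+\mathcal B$ for only $O(P^\varepsilon)$ integers $y$ with $|y|\le P$. Hence
$$\sum_{|y|\le P}G(\boldsymbol\gamma(y))^{2s}\ll P^\varepsilon X^K\int_{\mathbb T^{k-1}}G(\boldsymbol\beta)^{2s}\,\mathrm d\boldsymbol\beta.\tag{7}$$

**Step 3: bound the integral.** Call a set $\{u2^j+1,\dots,(u+1)2^j\}\subseteq[1,X]$, with integers $u,j\ge0$, a *block*. There are $L=1+\lfloor\log_2X\rfloor$ possible block lengths. Every interval $I$ is the disjoint union of the maximal blocks it contains, and at most two of these have any given length. So Hölder's inequality gives
$$G(\boldsymbol\beta)^{2s}\le(2L)^{2s-1}\sum_{\text{blocks }B}|g_B(\boldsymbol\beta)|^{2s}.$$
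By orthogonality, $\int_{\mathbb T^{k-1}}|g_B|^{2s}$ counts the solutions of (1) with all variables in $B$, each with a weight of modulus one. Blocks of equal length are disjoint, so together they contribute at most $J_{s,k-1}(X)$. Summing over the $L$ lengths, we obtain
$$\int_{\mathbb T^{k-1}}G(\boldsymbol\beta)^{2s}\,\mathrm d\boldsymbol\beta\le(2L)^{2s}J_{s,k-1}(X)\ll P^\varepsilon J_{s,k-1}(X).\tag{8}$$

Combining (6), (7) and (8) proves (3). If $\Delta$ is permissible, then
$$X^{K-2s}J_{s,k-1}(X)\ll X^\Delta=P^{\Delta/(k-1)},$$
and (4) follows. ∎

## 4. Proof of Theorem A

Every permissible exponent is nonnegative. Indeed, as $(x_1,\dots,x_s)$ runs over its $\lfloor X\rfloor^s$ values, the vector of left-hand sides in (1) takes at most $s^{k-1}X^K$ values. The Cauchy–Schwarz inequality then gives $J_{s,k-1}(X)\gg X^{2s-K}$.

If $\Delta_{s,k-1}\ge3$ for all $s\ge k$, then Theorem A follows from the trivial bound $|S|\le P$. Otherwise the maximum defining $\sigma(k)$ is positive. It is attained, since the $s$-th term is at most $3/(6s+2)$. Fix a maximising $s$ and write $\Delta=\Delta_{s,k-1}$, so that $0\le\Delta<3$. Since $k-1\ge3$,
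$$\frac1{2s}\Big(1-\frac{\Delta}{k-1}\Big)\ \ge\ \frac{3-\Delta}{6s}\ >\ \frac{3-\Delta}{6s+2}=\sigma(k).$$
Theorem A now follows from (4) with $F(n)=\alpha n^k$. ∎
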